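\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A sharp Perron--Frobenius--Wielandt theorem for nonsingular matrices that are sign-regular of a single order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix is sign-regular of order $k$ ($SR_k$) if no two of its $k\times k$ minors have opposite signs, and strictly so ($SSR_k$) if, in addition, none of them vanishes. Alseidi, Margaliot, and Garloff proved that a nonsingular $SSR_k$ matrix has a gap after its $k$th eigenvalue, and that the eigenvectors on the two sides of the gap are separated by their number of sign variations.

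We determine exactly when these properties survive without strictness. A nonsingular $n\times n$ $SR_k$ matrix $A$, with $1\le k<n$, has them if and only if the zero pattern of its \emph{entries} is primitive. In this case $A^m$ is $SSR_k$ for all $m\ge n+(n-2)\max\{k,n-k\}$, and this bound is sharp for every $n$ and $k$. For $k=1$ it is Wielandt's bound. If $A$ is irreducible with period $h$, then the gap is present if and only if $h$ divides $k$.

We also give applications to discrete-time systems. In particular, a periodic nonlinear system on a box entrains whenever its Jacobian is oscillatory at every point. No condition on line integrals of the Jacobian is needed.
\end{abstract}

\section{Introduction}

A real matrix is \emph{sign-regular of order $k$} ($SR_k$) if there is a sign $\epsilon_k\in\{-1,1\}$ such that each of its minors of order $k$ is zero or has the sign $\epsilon_k$. If no such minor is zero, the matrix is \emph{strictly sign-regular of order $k$} ($SSR_k$). Matrices whose minors of all orders are nonnegative [positive] are called totally nonnegative (TN) [totally positive (TP)], and a TN matrix with a TP power is called \emph{oscillatory} \cite{FJ,GK}.

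These classes are tied to sign variations. For $x\in\R^n$, let $s^-(x)$ be the number of sign changes in the sequence of nonzero entries of $x$. Let $s^+(x)$ be the largest number of sign changes that can be produced by assigning signs to the zero entries. Alseidi, Margaliot, and Garloff \cite[Theorem 2]{AMG} showed that if $A$ is nonsingular and $SSR_k$, then its eigenvalues, ordered by decreasing modulus, satisfy
\[
\epsilon_k\lambda_1\cdots\lambda_k>0,\qquad |\lambda_k|>|\lambda_{k+1}|.
\]
Moreover, nonzero real combinations of the first $k$ eigenvectors have $s^+\le k-1$, and those of the other eigenvectors have $s^-\ge k$. This is an order-$k$ version of Perron's theorem on positive matrices. It is closely related to the theorem of Fusco and Oliva \cite{FO} on cones of rank $k$, and it underlies the theory of strongly $k$-positive systems \cite{AMG2}; see \cite{Sontag} for a recent account.

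The hypothesis fails as soon as one of $\binom nk^2$ minors vanishes. In two classical situations it is known how to allow zeros. For $k=1$, Frobenius replaced positivity by primitivity, and Wielandt \cite{Wie} showed that the power $(n-1)^2+1$ is then positive. For matrices with nonnegative minors of \emph{all} orders, Gantmacher and Krein \cite{GK} characterized the oscillatory ones and showed that their $(n-1)$th power is TP. The first power at which the minors of a given order of an oscillatory matrix become positive was recently studied by Xie \cite{Xie}.

For a single order, matrices that are oscillatory of a specific order were introduced by Alseidi and Garloff \cite{AG}.\footnote{We have not had access to the full text of \cite{AG}.} Kushel obtained spectral results from irreducibility or eventual positivity of compound matrices \cite{Ku1,Ku2}. In continuous time, $k$-positivity prescribes the sign pattern of the generator, and irreducibility conditions are known to yield strong $k$-positivity \cite{WM}. A general $SR_k$ matrix has no prescribed sign pattern. One can apply the theorems of Frobenius and Wielandt to its $k$th compound, but this requires testing a matrix of order $\binom nk$ and gives the exponent bound $(\binom nk-1)^2+1$. We know of no earlier criterion in terms of the entries of a general nonsingular $SR_k$ matrix, and of no earlier sharp bound for $2\le k\le n-2$.

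This paper makes the following contributions.
\begin{enumerate}[(1)]
\item A nonsingular $SR_k$ matrix has the spectral properties above if and only if the digraph of its nonzero entries is primitive (Theorem~\ref{thm:main}).
\item The largest possible value of the least $m$ for which the $m$th power of such a matrix is $SSR_k$ is exactly
\begin{equation}\label{eq:w}
w(n,k):=n+(n-2)\max\{k,n-k\}
\end{equation}
(Theorem~\ref{thm:main}). For $n=20$ and $k=10$ this is $200$, whereas the bound obtained from the compound exceeds $3\cdot10^{10}$.
\item For irreducible matrices of any period, we determine when the gap is present and what replaces it otherwise (Theorem~\ref{thm:frob}).
\item For nonlinear systems on a box, the assumption of \cite[Theorem 7]{AMG} that all line integrals of the Jacobian are TP can be replaced by the assumption that the Jacobian itself is oscillatory (Theorem~\ref{thm:ent}).
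\end{enumerate}

Section~\ref{sec:pre} fixes notation and lists the classical facts that we use. Section~\ref{sec:main} contains the results on matrices, Section~\ref{sec:app} those on dynamical systems, and Section~\ref{sec:con} some open questions.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge2$ and $[n]:=\{1,\dots,n\}$. For $K\subseteq[n]$, let $K^c:=[n]\setminus K$, and let $\R^K$ be the span of the unit vectors $e_i$, $i\in K$. We call $K$ \emph{nontrivial} if $\emptyset\ne K\ne[n]$. The submatrix of $A$ with rows $L$ and columns $K$ is $A[L,K]$, and its determinant is $A(L|K)$. Minors of order zero equal one. The identity matrix is $I_n$, and $E_{ij}:=e_ie_j^T$.

We often place $[n]$ on a circle and add indexes modulo $n$. A \emph{cyclic interval} is a set of consecutive points of this circle. A \emph{dihedral} map is a rotation $x\mapsto x+s$ or a reflection $x\mapsto s-x$.

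The digraph of $A\in\R^{n\times n}$ has an arc $j\to i$ whenever $a_{ij}\ne0$. The terms \emph{irreducible}, \emph{period}, \emph{cyclic class}, and \emph{primitive} (irreducible with period one) refer to this digraph, regardless of the signs of the entries.

The compound $A^{(k)}$ is the matrix of all minors of order $k$. Its eigenvalues are the products of $k$ eigenvalues of $A$, and $(AB)^{(k)}=A^{(k)}B^{(k)}$ by the Cauchy--Binet formula. For $SR_k$ factors no cancellation occurs in this formula, which gives the following fact.

\begin{Proposition}\label{p:chain}
If $A_1,\dots,A_m\in\R^{n\times n}$ are $SR_k$, then so is $P:=A_m\cdots A_1$. For $k$-sets $I,J$ we have $P(J|I)\ne0$ if and only if there are $k$-sets $I=I_0,I_1,\dots,I_m=J$ with $A_t(I_t|I_{t-1})\ne0$ for all $t$. In particular, inserting positive diagonal matrices between the factors does not change which minors of order $k$ vanish.
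\end{Proposition}

Let $D_\pm:=\diag(1,-1,1,\dots)$, and put $A^\sharp:=D_\pm A^{-1}D_\pm$ for nonsingular $A$.

\begin{Proposition}[\cite{FJ,GK,Wie}]\label{p:class}
Let $k\in[n-1]$.
\begin{enumerate}[(a)]
\item (Jacobi) A nonsingular $A\in\R^{n\times n}$ is $SR_k$ [$SSR_k$] if and only if $A^\sharp$ is $SR_{n-k}$ [$SSR_{n-k}$].
\item (Gantmacher--Krein) If $U\in\R^{n\times k}$ is $SSR_k$, then $s^+(Ux)\le k-1$ for all $x\ne0$. Also, $s^+(D_\pm y)+s^-(y)=n-1$ for all nonzero $y\in\R^n$.
\item (Whitney--Loewner) A nonsingular TN matrix is a product of positive diagonal matrices and matrices $I_n+tE_{ij}$ with $t>0$ and $|i-j|=1$.
\item (Perron--Frobenius, Wielandt) Let $M\in\R^{N\times N}$ be nonnegative and irreducible, with period $h$ and spectral radius $\rho$. The eigenvalues of modulus $\rho$ are the $h$th roots of $\rho^h$, they are algebraically simple, and $\rho$ has a positive eigenvector. If $h=1$, then $M^m$ is positive for all $m\ge(N-1)^2+1$.
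\end{enumerate}
\end{Proposition}

We also need Edmonds' matroid intersection theorem \cite{Ed} in matrix form. By the Cauchy--Binet formula, the generic rank below is the largest size of a set that indexes both independent columns of $X$ and independent rows of $Y$. Edmonds' theorem evaluates this size.

\begin{Proposition}\label{p:ed}
Let $X\in\R^{p\times n}$ and $Y\in\R^{n\times q}$. For all diagonal matrices $D$ outside a proper algebraic subset,
\[
\rank(XDY)=\min_{K\subseteq[n]}\big(\rank X[[p],K]+\rank Y[K^c,[q]]\big).
\]
\end{Proposition}

Finally, for given $k$, define the signed shift $\Sigma$ by $\Sigma e_i=e_{i+1}$ for $i<n$ and $\Sigma e_n=(-1)^{k-1}e_1$. This is the familiar cyclic symmetry of the nonnegative Grassmannian \cite{Po}. Its nonzero minors of order $k$ are $\Sigma(I+1|I)=1$. Thus multiplication by a power of $\Sigma$ only permutes the minors of order $k$.

\section{Main Results}\label{sec:main}

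We begin with four auxiliary results. The first two show that a minor of a high power can vanish only if the matrix moves some coordinate subspace through coordinate subspaces for many steps. The third shows that sign-regularity of one order forces such a motion to be dihedral. The fourth computes the exponent of the model matrices to which the problem will be reduced.

\begin{Definition}
Let $A\in\R^{n\times n}$ be nonsingular. A pair $(K,L)$ of subsets of $[n]$ is \emph{tight} if $A\R^K=\R^L$, that is, if $|K|=|L|$ and $A[L^c,K]=0$. A \emph{run} of length $\ell$ is a sequence $K_0,\dots,K_\ell$ of nontrivial sets in which every pair $(K_{t-1},K_t)$ is tight. It is \emph{closed} if $\ell\ge1$ and $K_\ell=K_0$.
\end{Definition}

\begin{Lemma}\label{l:prim}
A nonsingular matrix $A$ is primitive if and only if it has no closed run. If $A$ is irreducible with period $h$, then $h$ divides $n$, consecutive cyclic classes form tight pairs, and $A^\sharp$ is irreducible with period $h$.
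\end{Lemma}
\begin{proof}
Given a closed run of length $\ell$, every walk from $K_0$ whose length is a multiple of $\ell$ ends in $K_0$. Hence $A$ is not primitive.

If $A$ is reducible, then $A\R^K\subseteq\R^K$ for a nontrivial $K$. Equality holds by nonsingularity, so there is a closed run. If $A$ is irreducible with cyclic classes $C_0,\dots,C_{h-1}$ and $C_h:=C_0$, then $A\R^{C_t}\subseteq\R^{C_{t+1}}$. Nonsingularity gives $|C_0|\le|C_1|\le\dots\le|C_h|$, so the classes have equal size and the pairs are tight. For $h\ge2$ they form a closed run.

The matrices $A$ and $A^{-1}$ have the same invariant subspaces, so they are irreducible together. Each of them cyclically permutes the subspaces belonging to the cyclic classes of the other, so each period divides the other.
\end{proof}

\begin{Lemma}\label{l:cut}
Let $k\in[n-1]$, and let $A_1,\dots,A_m\in\R^{n\times n}$ be nonsingular and $SR_k$. If $A_m\cdots A_1$ is not $SSR_k$, then there are nontrivial sets $K_0,\dots,K_m$ such that $(K_{t-1},K_t)$ is tight for $A_t$ for all but at most $n-2$ values of $t$.
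\end{Lemma}
\begin{proof}
Suppose that the minor with rows $J$ and columns $I$ vanishes, where $|I|=|J|=k$. Put $P_1:=A_1$ and $P_t:=A_tD_tP_{t-1}$ for $t\ge2$. Here $D_t$ is a positive diagonal matrix for which the formula of Proposition~\ref{p:ed} holds for each of the finitely many pairs $X=A_t[L^c,[n]]$, $Y=P_{t-1}[[n],I]$. Thus, for every $L$,
\[
\rank P_t[L^c,I]=\min_K\big(\rank A_t[L^c,K]+\rank P_{t-1}[K^c,I]\big).
\]
(This is an instance of Schrijver's product formula for linking systems \cite{Sch}.) By Proposition~\ref{p:chain}, $\rank P_m[J,I]\le k-1$. Choosing minimizers backwards from $K_m:=J^c$, and putting $K_0:=I$, we obtain sets such that
\[
c_t:=\rank A_t[K_t^c,K_{t-1}]\quad\text{satisfies}\quad \sum_{t=1}^m c_t\le k-1 .
\]
The columns of $A_t$ indexed by $K_{t-1}$ are independent, so $d_t:=c_t+|K_t|-|K_{t-1}|\ge0$. Summing gives
\[
\sum_{t=1}^m d_t=\sum_{t=1}^m c_t+n-2k\le n-k-1 .
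\]
Hence $|K_t|=k+\sum_{r\le t}(d_r-c_r)$ lies between $1$ and $n-1$. Also, $\sum_t(c_t+d_t)\le n-2$, and the $t$th pair is tight whenever $c_t=d_t=0$.
\end{proof}

Call a nonsingular matrix \emph{connected} if no permutations of its rows and of its columns turn it into a direct sum of two smaller square matrices.

\begin{Lemma}\label{l:dih}
Let $2\le k\le n-2$, and let $B\in\R^{n\times n}$ be nonsingular and $SR_k$. Let $X_1,\dots,X_q$ and $Y_1,\dots,Y_q$ be partitions of $[n]$ such that every pair $(X_\alpha,Y_\alpha)$ is tight and every block $B[Y_\alpha,X_\alpha]$ is connected. Then all the sets $X_\alpha,Y_\alpha$ are cyclic intervals, and there is a dihedral map $\delta$ with $\delta X_\alpha=Y_\alpha$ for all $\alpha$.
\end{Lemma}
\begin{proof}
Let $X$ be a union of some of the $X_\alpha$, and let $Y$ be the corresponding union of the $Y_\alpha$. Put $G:=B[Y,X]$ and $H:=B[Y^c,X^c]$. Both are nonsingular. For $U\subseteq X^c$ and $U'\subseteq Y^c$, let
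\[
\Delta_U:=\diag\big((-1)^{|\{u\in U:\,u<x\}|}\big)_{x\in X},\qquad
\Gamma_{U'}:=\diag\big((-1)^{|\{u\in U':\,u<y\}|}\big)_{y\in Y}.
\]
If $I\subseteq X$ and $J\subseteq Y$ have $j$ elements and $|U|=|U'|=k-j$, then reordering rows and columns gives
\begin{equation}\label{eq:shuffle}
B(J\cup U'|I\cup U)=(\Gamma_{U'}G\Delta_U)(J|I)\,H(U'|U).
\end{equation}
So $\Gamma_{U'}G\Delta_U$ is $SR_j$ whenever $H(U'|U)\ne0$.

Assume that $2\le|X|\le n-2$. Since $2\le k\le n-2$, we can fix $j$ with $1\le j\le|X|-1$ and $1\le k-j\le|X^c|-1$. Given distinct $u,v\in X^c$, choose $(k-j)$-sets $U,V\subseteq X^c$ with symmetric difference $\{u,v\}$. Then choose $U',V'$ with $H(U'|U)\ne0$ and $H(V'|V)\ne0$.

The matrices $G_1:=\Gamma_{U'}G\Delta_U$ and $G_2:=\Gamma_{V'}G\Delta_V$ are both $SR_j$, and their minors agree in absolute value. Thus $G_1^{(j)}=\pm G_2^{(j)}$, so $G_2^{-1}G_1$ maps every $j$-dimensional subspace to itself. As $1\le j<|X|$, every line is an intersection of such subspaces. Hence $G_2^{-1}G_1$ is scalar, and $G_1=\pm G_2$. Equivalently,
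\begin{equation}\label{eq:rigid}
\Gamma_{V'}\Gamma_{U'}\,G\,\Delta_{\{u,v\}}=\pm G .
\end{equation}
The negative entries of $\Delta_{\{u,v\}}$ correspond to the elements of $X$ between $u$ and $v$. Therefore $X$ is a cyclic interval if $\Delta_{\{u,v\}}$ is scalar for all distinct $u,v\in X^c$.

Take first $X=X_\alpha$. By \eqref{eq:rigid}, $G$ maps the eigenspaces of $\Delta_{\{u,v\}}$ onto coordinate subspaces. Since $G$ is connected, $\Delta_{\{u,v\}}$ is scalar. So $X_\alpha$ is a cyclic interval, and this is trivially true for the excluded sizes $1,n-1,n$. The same argument for $B^T$ shows that $Y_\alpha$ is a cyclic interval.

Now let $q\ge4$, and let $Y=Y_\alpha\cup Y_\beta$, where $Y_\alpha$ and $Y_\beta$ are neighbors on the circle. Then $2\le|X|\le n-2$. Either $Y$ is an ordinary interval, in which case $\Gamma_{U'}$ is scalar, or $Y^c$ is one, in which case $\Gamma_{U'}$ depends only on $|U'|$. In both cases $\Gamma_{V'}\Gamma_{U'}$ is scalar. By \eqref{eq:rigid} so is $\Delta_{\{u,v\}}$, and hence $X_\alpha$ and $X_\beta$ are neighbors.

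It follows that the correspondence $X_\alpha\mapsto Y_\alpha$ preserves or reverses the cyclic order of the intervals. For $q\le3$ this is automatic. Since $|X_\alpha|=|Y_\alpha|$, the correspondence is induced by a dihedral map.
\end{proof}

\begin{Lemma}\label{l:model}
Let $k\in[n-1]$, let $s$ be coprime to $n$, and define $g\in[n-1]$ by $gs\equiv-1\pmod n$. The matrix
\[
W_s:=\Sigma^s(I_n+E_{21})
\]
is nonsingular and $SR_k$, and $W_s^m$ is $SSR_k$ if and only if $m\ge N:=g(n-k)+(n-g)k$.
\end{Lemma}
\begin{proof}
The nonzero minors of order $k$ of $W_s$ all equal one. They are $W_s(I+s|I)$ for every $I$, and $W_s(((I\setminus\{1\})\cup\{2\})+s\,|\,I)$ when $1\in I$ and $2\notin I$.

For a chain $I_0,\dots,I_m$ as in Proposition~\ref{p:chain}, regard $I_t-ts$ as the positions of $k$ particles on the circle. At time $t\in\{0,\dots,m-1\}$, either nothing happens or a particle at the site $1-ts$ advances by one step to an empty site. In other words,
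\begin{equation}\label{eq:rule}
\text{a move from $a$ to an empty site $a+1$ is allowed at the times } t\equiv g(a-1)\pmod n .
\end{equation}
Thus $W_s^m$ is $SSR_k$ if and only if every configuration $I$ can be turned into every configuration $J$ by moves at times $0,\dots,m-1$.

\emph{Sufficiency.} Given $I$ and $J$, choose $b\in\{0,\dots,n-1\}$ minimizing $|I\cap[b]|-|J\cap[b]|$. Every initial segment of the list $b+1,\dots,b+n$ then contains at least as many elements of $I$ as of $J$. So we can write $I=\{b+x_1,\dots,b+x_k\}$ and $J=\{b+y_1,\dots,b+y_k\}$ with increasing sequences $x_\ell,y_\ell\in[n]$ satisfying $x_\ell\le y_\ell$.

Let $\tau_0\in\{0,\dots,n-1\}$ be the residue of $g(b+k-1)$. For $x_\ell\le x<y_\ell$, move particle $\ell$ from $b+x$ to $b+x+1$ at time
\[
\tau(\ell,x):=\tau_0+g(x-\ell)+(n-g)(k-\ell).
\]
This time is congruent to $g(b+x-1)$, as \eqref{eq:rule} requires, and it increases with $x$. Distinct moves occur at distinct times, because the residue of $\tau$ determines $x$, and then $\tau$ determines $\ell$.

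No particle passes from $b+n$ to $b+1$, so only particle $\ell+1$ could obstruct this move. If that particle ever occupies $b+x+1$, then it leaves this site, as $x+1\le y_\ell<y_{\ell+1}$. It does so at the earlier time $\tau(\ell+1,x+1)=\tau(\ell,x)-(n-g)$. Hence all the moves are allowed. Finally, $0\le x-\ell\le n-k-1$, so
\[
0\le\tau(\ell,x)\le n-1+g(n-k-1)+(n-g)(k-1)=N-1 .
\]

\emph{Necessity.} Choose $b$ with $g(b+k-1)\equiv n-1$. Let $I=\{b+1,\dots,b+k\}$ and $J=\{b+n-k+1,\dots,b+n\}$, with particle $\ell$ starting at $b+\ell$. Particle $1$ must move at least $n-k$ times to reach $J$. By \eqref{eq:rule}, particle $k$ cannot move before time $n-1$. For $\ell<k$, the first move of particle $\ell$ comes after that of particle $\ell+1$. The delay is congruent to $-g$, so it is at least $n-g$. Similarly, successive moves of one particle are at least $g$ apart. So the last move of particle $1$ occurs no earlier than
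\[
n-1+(n-g)(k-1)+g(n-k-1)=N-1,
\]
which forces $m\ge N$.
\end{proof}

For $k=1$ we get $N=n+g(n-2)$, the value in the bound of Dulmage and Mendelsohn \cite{DM}.

\subsection{Primitive matrices that are $SR_k$}

We list the eigenvalues of a nonsingular matrix $A$ with their algebraic multiplicities so that $|\lambda_1|\ge\dots\ge|\lambda_n|>0$. If $|\lambda_k|>|\lambda_{k+1}|$, then $\R^n=\mathcal E\oplus\mathcal F$, where $\mathcal E$ and $\mathcal F$ are the real invariant subspaces belonging to $\lambda_1,\dots,\lambda_k$ and to $\lambda_{k+1},\dots,\lambda_n$. Their dimensions are $k$ and $n-k$. The following is our main result.

\begin{Theorem}\label{thm:main}
Let $A\in\R^{n\times n}$ be nonsingular and $SR_k$ for some $k\in[n-1]$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $A$ is primitive.
\item $A^m$ is $SSR_k$ for all $m\ge w(n,k)=n+(n-2)\max\{k,n-k\}$.
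\item $A^m$ is $SSR_k$ for some $m\ge1$.
\item $|\lambda_k|>|\lambda_{k+1}|$, and
\[
s^+(x)\le k-1\ \text{ for all } x\in\mathcal E\setminus\{0\},\qquad
s^-(y)\ge k\ \text{ for all } y\in\mathcal F\setminus\{0\}.
\]
\end{enumerate}
They imply that $\epsilon_k\lambda_1\cdots\lambda_k>0$. For every $n$ and $k\in[n-1]$ there is a nonsingular primitive $SR_k$ matrix $A$ such that $A^{w(n,k)-1}$ is not $SSR_k$.
\end{Theorem}

\begin{Remark}
An $SSR_k$ matrix satisfies (iii) with $m=1$, so the theorem contains \cite[Theorem 2]{AMG}, in a form that does not require a basis of eigenvectors. Our proof of (iii)$\Rightarrow$(iv) is the compound matrix argument of \cite{GK,AMG}. The new parts are (i)$\Rightarrow$(ii), its sharpness, and (iv)$\Rightarrow$(i). Nonsingularity cannot be dropped: for $n\ge3$ the all-ones matrix is primitive and $SR_2$, but has $\lambda_2=\lambda_3=0$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
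(i)$\Rightarrow$(ii). For $k=1$ this is Wielandt's bound for $\epsilon_1A$. For $k=n-1$, apply that case to $A^\sharp$, using Lemma~\ref{l:prim} and Proposition~\ref{p:class}(a). So let $2\le k\le n-2$, and put $\kappa:=\max\{k,n-k\}$.

\emph{Step 1: all tight pairs come from one dihedral map.} Since $A$ is bijective, tight pairs are closed under componentwise unions and intersections. Take a maximal chain of tight pairs
\[
(\emptyset,\emptyset)=(K^0,L^0)\subset\dots\subset(K^q,L^q)=([n],[n]),
\]
and put $X_\alpha:=K^\alpha\setminus K^{\alpha-1}$ and $Y_\alpha:=L^\alpha\setminus L^{\alpha-1}$. Then $A[Y_\beta,X_\alpha]=0$ for $\beta>\alpha$. The blocks $A[Y_\alpha,X_\alpha]$ are connected, since a direct summand of one of them could be used to refine the chain.

Let $A_0$ be obtained from $A$ by keeping these blocks and setting all other entries to zero. It is the limit, as $\eta\downarrow0$, of the matrix obtained by multiplying the columns in $X_\alpha$ by $\eta^\alpha$ and the rows in $Y_\beta$ by $\eta^{-\beta}$. Hence $A_0$ is $SR_k$, and
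\begin{equation}\label{eq:deg}
A_0(J|I)\ne0\ \Longrightarrow\ A(J|I)\ne0 .
\end{equation}
By Lemma~\ref{l:dih}, applied to the nonsingular matrix $A_0$, the $X_\alpha$ are cyclic intervals and $Y_\alpha=\delta X_\alpha$ for a dihedral map $\delta$.

If $(K,L)$ is tight for $A$, then so is $(K^{\alpha-1}\cup(K\cap K^\alpha),\,L^{\alpha-1}\cup(L\cap L^\alpha))$. By maximality, this pair is member $\alpha-1$ or member $\alpha$ of the chain. Therefore $K$ is a union of sets $X_\alpha$, and $L=\delta K$.

\emph{Step 2: the case of short runs.} Suppose that $A$ has no run of length $\kappa$, and that $A^m$ is not $SSR_k$. The exceptional steps in Lemma~\ref{l:cut} divide the sequence $K_0,\dots,K_m$ into at most $n-1$ runs. Thus
\[
m\le n-2+(n-1)(\kappa-1)<(n-1)\kappa\le w(n,k),
\]
and (ii) holds.

\emph{Step 3: a long run forces small blocks.} From now on, let $K_0,\dots,K_\kappa$ be a run. By Step 1, $K_t=\delta^tK_0$, and by Lemma~\ref{l:prim} these sets are distinct. So the order of $\delta$ exceeds $\kappa\ge n/2\ge2$. This means that $\delta(x)=x+s$ with $s$ coprime to $n$.

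The rotation $\delta$ permutes the $n$ edges $\{x,x+1\}$ of the circle in a single cycle. At least two edges join $K_0$ to $K_0^c$. Since $\kappa<n$, their images under $\delta^0,\dots,\delta^{\kappa-1}$ comprise at least $\kappa+1$ edges. Each of these joins some $K_t$ to its complement, and so joins two different intervals $X_\alpha$. Hence $q\ge\kappa+1$. It follows that some $X_\alpha$ is a singleton, and that
\begin{equation}\label{eq:small}
|X_\alpha|\le n-q+1\le\min\{k,n-k\}\quad\text{for all }\alpha .
\end{equation}

After conjugating $A$ by a power of $\Sigma$, we may assume that $\{n\}$ is one of the $X_\alpha$. All the $X_\alpha$ are then ordinary intervals. Put $B:=\Sigma^{-s}A$ and $B_0:=\Sigma^{-s}A_0$. Both are nonsingular and $SR_k$. Moreover, $B[X_\beta,X_\alpha]=0$ for $\beta>\alpha$, and $B_0$ is the block diagonal matrix with blocks $B_\alpha:=B[X_\alpha,X_\alpha]$. Replacing $A$ by $-A$ if necessary, we assume that $b_{nn}>0$.

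\emph{Step 4: an elementary factor.} We claim that there are neighbors $i,j$ on the circle such that, for all $k$-sets $I$,
\begin{equation}\label{eq:claim}
B(I|I)\ne0,\qquad\text{and}\qquad B((I\setminus\{j\})\cup\{i\}\,|\,I)\ne0\ \text{ if } j\in I,\ i\notin I .
\end{equation}

\emph{Case 1: some $X_\alpha$ is not a singleton.} We show that $B_0$ is TN. Fix $X_\alpha\ne\{n\}$ and $1\le r\le|X_\alpha|$. By \eqref{eq:small}, $0\le k-r\le n-|X_\alpha|-1$. So the direct sum of the blocks other than $B_\alpha$ and $b_{nn}$ has a nonzero minor $\mu$ of order $k-r$. If $\xi$ and $\zeta$ are minors of $B_\alpha$ of orders $r$ and $r-1$, then $\mu\xi$ and $\mu\zeta b_{nn}$ are minors of $B_0$ of order $k$. Hence $\xi\zeta\ge0$. The nonsingular matrix $B_\alpha$ has a nonzero minor of every order, so induction on $r$ shows that it is TN.

Thus $B_0$ is TN and nonsingular. It is not diagonal, because it has a connected block of order at least two. Its factorization in Proposition~\ref{p:class}(c) therefore contains a factor $I_n+tE_{ij}$ with $t>0$ and $|i-j|=1$. All the factors have positive principal minors, so Proposition~\ref{p:chain} gives \eqref{eq:claim} for $B_0$. By \eqref{eq:deg} it holds for $B$.

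\emph{Case 2: all the $X_\alpha$ are singletons.} Write $p(x):=\alpha$ when $X_\alpha=\{x\}$. In the digraph of $B$, the function $p$ decreases strictly along every arc that is not a loop. In particular, $B(I|I)=\prod_{x\in I}b_{xx}\ne0$. There is an arc that is not a loop, since otherwise the digraph of $A$ would be an $n$-cycle. Choose such an arc $j\to i$ with $p(j)-p(i)$ minimal. It is the only path from $j$ to $i$.

Let $j\in I$ and $i\notin I$. A nonzero term in the expansion of $B((I\setminus\{j\})\cup\{i\}\,|\,I)$ corresponds to a path from $j$ to $i$ together with cycles covering the rest of $I$. So there is exactly one such term, and
\[
B((I\setminus\{j\})\cup\{i\}\,|\,I)=(-1)^{\nu(I)}\frac{b_{ij}}{b_{jj}}\,B(I|I)\ne0,
\]
where $\nu(I)$ is the number of elements of $I$ strictly between $i$ and $j$. Since $B$ is $SR_k$, the parity of $\nu(I)$ does not depend on $I$. But $I\setminus\{j\}$ is an arbitrary $(k-1)$-subset of $[n]\setminus\{i,j\}$, and $1\le k-1\le n-3$. Hence all or none of these $n-2$ indexes lie between $i$ and $j$. So $i$ and $j$ are neighbors on the circle, and the claim follows.

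\emph{Step 5: comparison with the model.} Relabel $[n]$ by the dihedral map that sends $j$ to $1$ and $i$ to $2$. The rotation by $s$ becomes a rotation by $s'=\pm s$. Since $A=\Sigma^sB$, \eqref{eq:claim} says that, in the new labels, $A$ has a nonzero minor of order $k$ wherever $W_{s'}$ has one. By Proposition~\ref{p:chain} and Lemma~\ref{l:model}, there is a $g\in[n-1]$ such that $A^m$ is $SSR_k$ for all $m\ge g(n-k)+(n-g)k$. This expression is affine in $g$, and its values at $g=1$ and $g=n-1$ are
\begin{equation}\label{eq:ends}
n+(n-2)k\qquad\text{and}\qquad n+(n-2)(n-k).
\end{equation}
It is therefore at most $w(n,k)$, which proves (ii).

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv). The nonnegative matrix $\epsilon_kA^{(k)}$ has a positive power, so it is primitive. Its eigenvalue $\epsilon_k\lambda_1\cdots\lambda_k$ has maximal modulus. By Proposition~\ref{p:class}(d), this eigenvalue is positive and exceeds $|\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}|$. This proves the gap and the assertion on the product.

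Let the columns of $U\in\R^{n\times k}$ be a basis of $\mathcal E$. Then $AU=UM$ with $\det M=\lambda_1\cdots\lambda_k$, so $A^{(k)}U^{(k)}=\lambda_1\cdots\lambda_kU^{(k)}$. Thus $U^{(k)}$ is a nonzero multiple of the Perron vector, that is, $U$ is $SSR_k$. Proposition~\ref{p:class}(b) gives the bound on $\mathcal E$.

The matrix $A^\sharp$ is $SR_{n-k}$ and has an $SSR_{n-k}$ power. The invariant subspace belonging to its $n-k$ eigenvalues of largest modulus is $D_\pm\mathcal F$. By what we have just proved, $s^+(D_\pm y)\le n-k-1$ for $y\in\mathcal F\setminus\{0\}$. This is equivalent to $s^-(y)\ge k$.

(iv)$\Rightarrow$(i). If $A$ is not primitive, then Lemma~\ref{l:prim} gives $\ell\ge1$ and a nontrivial $K$ with $A^\ell\R^K=\R^K$. The spectra of $A^\ell$ on $\mathcal E$ and on $\mathcal F$ are disjoint. Hence $|K|=e+f$, where $e:=\dim(\R^K\cap\mathcal E)$ and $f:=\dim(\R^K\cap\mathcal F)$.

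If $e\ge1$, then some nonzero $x\in\mathcal E$ has at least $n-|K|+e-1$ zero entries. The number of zero entries of a nonzero vector $x$ is at most $s^+(x)$, so $e\le|K|-(n-k)$. If $f\ge1$, then some nonzero $y\in\mathcal F$ has at most $|K|-f+1$ nonzero entries, and $s^-(y)\ge k$ gives $f\le|K|-k$. Thus
\[
|K|\le\max\{0,|K|-(n-k)\}+\max\{0,|K|-k\},
\]
which is impossible for $0<|K|<n$.

Finally, by Lemma~\ref{l:model} the least powers of $W_{-1}$ and $W_1$ that are $SSR_k$ are the two numbers in \eqref{eq:ends}. Both matrices satisfy (iii), and hence (i). One of the two numbers is $w(n,k)$, so the bound is sharp.
\end{proof}

\begin{Example}
For $n=4$ and $k=2$,
\[
W_1=\begin{bmatrix}0&0&0&-1\\1&0&0&0\\1&1&0&0\\0&0&1&0\end{bmatrix}.
\]
This matrix is $SR_2$ but not $SR_1$, and only $8$ of its $36$ minors of order two are nonzero. Its digraph is strongly connected with cycles of lengths $3$ and $4$, so it is primitive. The characteristic polynomial $\lambda^4+\lambda+1$ has the approximate roots $0.727\pm0.934\,\mathrm i$ and $-0.727\pm0.430\,\mathrm i$, in agreement with $\lambda_1\lambda_2>0$ and $|\lambda_2|>|\lambda_3|$. The first $SSR_2$ power is the eighth, and $w(4,2)=8$.
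\end{Example}

\subsection{Irreducible matrices that are $SR_k$}

The next result extends Frobenius' description of the peripheral spectrum to the order $k$.

\begin{Theorem}\label{thm:frob}
Let $A\in\R^{n\times n}$ be nonsingular, irreducible with period $h$, and $SR_k$ for some $k\in[n-1]$.
\begin{enumerate}[(i)]
\item If $h$ divides $k$, then $|\lambda_k|>|\lambda_{k+1}|$.
\item Otherwise $|\lambda_k|=|\lambda_{k+1}|$, and exactly $h$ eigenvalues have this modulus. They are algebraically simple and are the $h$th roots of a real number.
\end{enumerate}
\end{Theorem}
\begin{proof}
The case $h=1$ is part of Theorem~\ref{thm:main}, so let $h\ge2$. By Lemma~\ref{l:prim}, $r:=n/h$ is an integer, so $h$ divides neither $1$ nor $n-1$. For $k=1$ and $k=n-1$, apply Proposition~\ref{p:class}(d) to $\pm A$ and $\pm A^\sharp$, respectively. Assume now that $2\le k\le n-2$.

We first show that the cyclic classes $C_t$ are cyclic intervals. Split $A$ into connected direct summands $A[Y_\alpha,X_\alpha]$, and let $\delta$ be given by Lemma~\ref{l:dih}. The pairs $(X_\alpha\cap C_t,Y_\alpha\cap C_{t+1})$ are tight, so by connectedness each $X_\alpha$ lies in one class. Hence $\delta C_t=C_{t+1}$.

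Call a maximal cyclic interval contained in one class a segment. A segment $Z$ is a union of sets $X_\alpha$, so $A\R^Z=\R^{\delta Z}$, and $\delta Z$ is again a segment. By irreducibility, $\delta$ permutes the segments in a single cycle, so their number divides $h$. There are at least $h$ segments, and therefore each class is a segment. After conjugation by a power of $\Sigma$, the classes are ordinary intervals.

Put $B_t:=A[C_{t+1},C_t]$ and $M:=B_{h-1}\cdots B_0\in\R^{r\times r}$. Let $\mu_1,\dots,\mu_r$ be the eigenvalues of $M$, ordered by decreasing modulus. Let $j\in\{\lfloor k/h\rfloor,\lceil k/h\rceil\}$ satisfy $1\le j\le r-1$. Since $k-\lfloor k/h\rfloor$ is nondecreasing in $k$, we have $0\le k-j\le n-r$. So we may apply \eqref{eq:shuffle} with $X=C_t$ and $Y=C_{t+1}$. The sign matrices there are scalar, and thus every $B_t$ is $SR_j$.

Insert generic positive diagonal matrices between the factors of $M$. The resulting product has the zero pattern of a diagonal block of $(|a_{pq}|)^h$, so it is primitive. By Theorem~\ref{thm:main} it has an $SSR_j$ power, and by Proposition~\ref{p:chain} so does $M$. Hence $|\mu_j|>|\mu_{j+1}|$.

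Since $\det(\lambda I_n-A)=\det(\lambda^hI_r-M)$, the eigenvalues of $A$ are the $h$th roots of $\mu_1,\dots,\mu_r$. If $h$ divides $k$, the gap at $j=k/h$ gives (i). Otherwise $\mu_{\lceil k/h\rceil}$ is simple and is the only eigenvalue of $M$ with its modulus, so it is real. Its $h$th roots include $\lambda_k$ and $\lambda_{k+1}$, which gives (ii).
\end{proof}

\section{Applications to Discrete-Time Dynamical Systems}\label{sec:app}

\subsection{Linear systems}

Fix $k\in[n-1]$ and consider
\begin{equation}\label{eq:lin}
x(i+1)=A(i)x(i),
\end{equation}
where every $A(i)$ is nonsingular and $SR_k$. These are the $k$-positive systems of \cite{AMG2}. By \cite[Theorem 1]{BSZM}, a nonsingular matrix $P$ is $SSR_k$ if and only if $s^+(Px)\le k-1$ for every $x\ne0$ with $s^-(x)\le k-1$. Accordingly, we say that \eqref{eq:lin} is \emph{strict at time $m$} if $s^+(x(m))\le k-1$ for every nonzero solution with $s^-(x(0))\le k-1$.

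Recall that a matrix is \emph{fully indecomposable} if it has no $r\times(n-r)$ zero submatrix with $0<r<n$. For a nonsingular matrix this means that there is no run of length one.

\begin{Corollary}\label{c:lin}
\begin{enumerate}[(i)]
\item If $A(i)\equiv A$, then \eqref{eq:lin} is strict at some time if and only if $A$ is primitive. It is then strict at all times $m\ge w(n,k)$, and this bound cannot be lowered.
\item If every $A(i)$ is fully indecomposable, then \eqref{eq:lin} is strict at all times $m\ge n-1$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Statement (i) follows from Theorem~\ref{thm:main}. In (ii), no pair in Lemma~\ref{l:cut} can be tight, so a product that is not $SSR_k$ has at most $n-2$ factors.
\end{proof}

An oscillatory matrix is nonsingular and irreducible and has a positive diagonal, so it is fully indecomposable. Thus (ii) includes the classical fact that a product of at least $n-1$ oscillatory matrices is TP.

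\subsection{Nonlinear systems}

Let $\Omega\subset\R^n$ be a box, that is, a product of nondegenerate compact intervals. Consider
\begin{equation}\label{eq:non}
x(i+1)=f(i,x(i)),
\end{equation}
where each $f(i,\cdot):\Omega\to\Omega$ is $C^1$ and $f(i+T,\cdot)=f(i,\cdot)$ for an integer $T\ge1$. Let $J(i,x)$ be the Jacobian with respect to $x$.

If all the matrices $\int_0^1J(i,ra+(1-r)b)\,dr$, $a,b\in\Omega$, are TP, then every solution converges to a $T$-periodic solution \cite[Theorem 7]{AMG}. If they are oscillatory, then Katz, Margaliot, and Fridman \cite{KMF} obtain convergence to an $(n-1)T$-periodic solution. Both results hold on any compact convex state space. Total positivity is not preserved by integration, and \cite{AMG} asks for simple conditions ensuring the integral hypothesis. On a box the hypothesis can be avoided altogether.

\begin{Theorem}\label{thm:ent}
If $J(i,x)$ is oscillatory for all $i\ge0$ and $x\in\Omega$, then every solution of \eqref{eq:non} converges to a $T$-periodic solution.
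\end{Theorem}

The proof rests on a nonlinear variation diminishing property. A property of this kind is imposed as a separate hypothesis in \cite{OKM}. We derive it from a theorem of Gale and Nikaid\^o \cite[Theorem 3]{GN}: if $H$ is a differentiable map from a box in $\R^p$ to $\R^p$ whose Jacobian has positive principal minors everywhere, then the entrywise inequalities $u\ge v$ and $H(u)\le H(v)$ imply $u=v$. For linear maps, the connection between total positivity and such non-reversal of signs is developed in \cite{CKK}.

\begin{Lemma}\label{l:vdp}
Let $G:\Omega\to\R^n$ be $C^1$ with a TP Jacobian $G'$ at every point. For distinct $a,b\in\Omega$, put $z:=a-b$ and $y:=G(a)-G(b)$. Then $y\ne0$ and $s^+(y)\le s^-(z)$. If $s^-(y)=s^-(z)$, then $y_1$ is nonzero and has the sign of the first nonzero entry of $z$.
\end{Lemma}
\begin{proof}
Let $p:=s^-(z)+1$. Write $z=z^1+\dots+z^p$, where the $z^\ell$ are nonzero, their supports follow one another from left to right, and the nonzero entries of $z^\ell$ have the sign $\theta_\ell=(-1)^{\ell-1}\theta_1$. Let $Z$ be the nonnegative matrix with columns $\theta_\ell z^\ell$. By multilinearity of the determinant, $G'(x)Z$ is TP for all $x\in\Omega$.

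Given $i_1<\dots<i_p$, define $H:[0,1]^p\to\R^p$ by
\[
H_\ell(t):=\theta_\ell\,G_{i_\ell}(b+t_1z^1+\dots+t_pz^p).
\]
The argument of $G$ lies in $\Omega$ because $\Omega$ is a box. The Jacobian of $H$ is a $p\times p$ submatrix of $G'Z$ conjugated by $\diag(\theta_1,\dots,\theta_p)$, so its principal minors are positive. Hence $H(1,\dots,1)\le H(0)$ is false. We conclude that
\begin{equation}\label{eq:nonrev}
\text{for all } i_1<\dots<i_p \text{ there is an } \ell \text{ with } \theta_\ell y_{i_\ell}>0 .
\end{equation}
In particular, $y\ne0$. If $s^+(y)\ge p$, then $y$ alternates weakly along some $p+1$ indexes, and either the first $p$ or the last $p$ of them violate \eqref{eq:nonrev}. So $s^+(y)\le p-1$.

If $s^-(y)=p-1$, then $s^-(y)=s^+(y)$, which forces $y_1\ne0$. Then $y$ alternates strictly along $p$ indexes beginning with $1$, and \eqref{eq:nonrev} gives $\theta_1y_1>0$.
\end{proof}

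\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Let $F:\Omega\to\Omega$ send $x(0)$ to $x(T)$, and let $G:=F^m$ with $m\ge n-1$. The Jacobian of $G$ is a product of at least $n-1$ oscillatory matrices, so it is TP. By Lemma~\ref{l:vdp}, for $a\ne b$ the differences $G^j(a)-G^j(b)$ are nonzero and their values of $s^-$ do not increase with $j$. These values are eventually constant. Hence the first entry of $G^j(a)-G^j(b)$ is eventually nonzero and of constant sign.

We now use the argument of Smith \cite{Smith}, as in \cite{AMG}. Fix $a\in\Omega$. Either $G(a)=a$, or we may take $b=G(a)$ above. In both cases the first entry of $G^j(a)$ is eventually monotone, and so converges. Thus all limit points of the sequence $G^j(a)$ have the same first entry. The set of limit points is mapped into itself by $G$. It cannot contain two distinct points, because their iterates would eventually differ in the first entry. By compactness, $G^j(a)$ converges to a fixed point of $G$.

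Apply this with $m=n-1$ and with $m=n$. The two sequences have a common subsequence, and therefore a common limit $v$. Then $F(v)=F(F^{n-1}(v))=F^n(v)=v$. By continuity $F^j(a)\to v$, and the solution starting at $a$ converges to the $T$-periodic solution starting at $v$.
\end{proof}

\begin{Remark}
Under the hypothesis of \cite{KMF} on any compact convex set, $G(a)-G(b)$ is a TP matrix times $a-b$, so the conclusion of Lemma~\ref{l:vdp} again holds. The proof above then shows that the limits in \cite{KMF} are in fact $T$-periodic.
\end{Remark}

\section{Conclusions}\label{sec:con}

For a nonsingular matrix that is sign-regular of one order, the spectral picture known in the strict case holds exactly when the entries have a primitive pattern. The minors of that order are then all nonzero from the power $w(n,k)$ on, and no smaller power works in general. The bound is only quadratic in $n$ because, for $2\le k\le n-2$, sign-regularity lets the matrix map coordinate subspaces onto coordinate subspaces only through a symmetry of the $n$-gon.

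Two questions remain open. The first is to find a criterion and a sharp exponent for singular $SR_k$ matrices, where the pattern of the entries is no longer enough. The second is whether Theorem~\ref{thm:ent} holds on every compact convex state space. Our proof of Lemma~\ref{l:vdp} uses the whole box spanned by the two points.

\begin{thebibliography}{99}

\bibitem{AG} R. Alseidi and J. Garloff, ``Recognition of matrices which are sign-regular of a given order and a generalization of oscillatory matrices,'' \emph{Oper. Matrices}, vol. 15, 2021.

\bibitem{AMG} R. Alseidi, M. Margaliot, and J. Garloff, ``On the spectral properties of nonsingular matrices that are strictly sign-regular for some order with applications to totally positive discrete-time systems,'' \emph{J. Math. Anal. Appl.}, vol. 474, 2019; arXiv:1810.11358.

\bibitem{AMG2} R. Alseidi, M. Margaliot, and J. Garloff, ``Discrete-time $k$-positive linear systems,'' \emph{IEEE Trans. Automat. Control}, vol. 66, 2021; arXiv:1910.08125.

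\bibitem{BSZM} T. Ben-Avraham, G. Sharon, Y. Zarai, and M. Margaliot, ``Dynamical systems with a cyclic sign variation diminishing property,'' \emph{IEEE Trans. Automat. Control}, vol. 65, 2020; arXiv:1807.02779.

\bibitem{CKK} P. N. Choudhury, M. R. Kannan, and A. Khare, ``Sign non-reversal property for totally non-negative and totally positive matrices, and testing total positivity of their interval hull,'' \emph{Bull. London Math. Soc.}, vol. 53, 2021.

\bibitem{DM} A. L. Dulmage and N. S. Mendelsohn, ``Gaps in the exponent set of primitive matrices,'' \emph{Illinois J. Math.}, vol. 8, 1964.

\bibitem{Ed} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\bibitem{FJ} S. M. Fallat and C. R. Johnson, \emph{Totally Nonnegative Matrices}. Princeton University Press, 2011.

\bibitem{FO} G. Fusco and W. M. Oliva, ``A Perron theorem for the existence of invariant subspaces,'' \emph{Ann. Mat. Pura Appl.}, vol. 160, 1991.

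\bibitem{GN} D. Gale and H. Nikaid\^o, ``The Jacobian matrix and global univalence of mappings,'' \emph{Math. Ann.}, vol. 159, 1965.

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed. AMS Chelsea, 2002.

\bibitem{KMF} R. Katz, M. Margaliot, and E. Fridman, ``Entrainment to subharmonic trajectories in oscillatory discrete-time systems,'' \emph{Automatica}, vol. 116, 108919, 2020; arXiv:1904.06547.

\bibitem{Ku1} O. Y. Kushel, ``On spectrum and approximations of one class of sign-symmetric matrices,'' arXiv:0905.3799, 2009.

\bibitem{Ku2} O. Y. Kushel, ``Matrices with totally positive powers and their generalizations,'' arXiv:1310.6950, 2013.

\bibitem{OKM} W. M. Oliva, N. M. Kuhl, and L. T. Magalh\~aes, ``Diffeomorphisms of $\R^n$ with oscillatory Jacobians,'' \emph{Publ. Mat.}, vol. 37, pp. 255--269, 1993.

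\bibitem{Po} A. Postnikov, ``Total positivity, Grassmannians, and networks,'' arXiv:math/0609764, 2006.

\bibitem{Sch} A. Schrijver, ``Matroids and linking systems,'' \emph{J. Combin. Theory Ser. B}, vol. 26, 1979.

\bibitem{Smith} H. L. Smith, ``Periodic tridiagonal competitive and cooperative systems of differential equations,'' \emph{SIAM J. Math. Anal.}, vol. 22, 1991.

\bibitem{Sontag} E. D. Sontag, ``Some intuition for why cooperative systems `look 1-dimensional' and 2-cooperative systems `look 2-dimensional','' arXiv:2607.27176, 2026.

\bibitem{WM} E. Weiss and M. Margaliot, ``A generalization of linear positive systems with applications to nonlinear systems: Invariant sets and the Poincar\'e--Bendixson property,'' \emph{Automatica}, vol. 123, 109358, 2021.

\bibitem{Wie} H. Wielandt, ``Unzerlegbare, nicht negative Matrizen,'' \emph{Math. Z.}, vol. 52, 1950.

\bibitem{Xie} W. Xie, ``Minor-order exponent profiles of oscillatory matrices,'' arXiv:2609.05787, 2026.

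\end{thebibliography}

\end{document}
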